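\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\NN{\mathbb N}
\def\eps{\varepsilon}

\title[The running time of cycle bootstrap percolation]{The maximum running time of cycle bootstrap percolation: The whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each step of the $C_k$-bootstrap percolation process joins all pairs of vertices that are the ends of a path on $k$ vertices. Let $M_{C_k}(n)$ be the largest number of steps for which this process can run on an $n$-vertex graph. Fabian, Morris and Szab\'o found an expression $r(n,k)$, close to $\log_{k-1}n$, which equals $M_{C_k}(n)$ once $n$ is superexponentially large in $k$. We determine $M_{C_k}(n)$ for all $n$ and all $k$. For $n\geq k\geq5$ the answer is $\max\{\floor{k/2}+1,r(n,k)\}$. We also show that for connected graphs on $n>k\geq 100$ vertices the maximum running time is $\max\{\floor{(k+9)/4},r(n,k)\}$.
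\end{abstract}

\maketitle

\section{Introduction}
Let $H$ and $G$ be graphs. The \emph{$H$-bootstrap percolation process}, or \emph{$H$-process}, with \emph{starting graph} $G$ is the sequence $G=G_0\subseteq G_1\subseteq\cdots$ of graphs on $V(G)$ given by
\[
E(G_{t+1}):=E(G_t)\cup\Big\{e\in\tbinom{V(G)}2 : e\text{ lies in a copy of $H$ in }G_t+e\Big\}.
\]
It goes back to the work of Bollob\'as \cite{B} on weak saturation. Balogh, Bollob\'as and Morris \cite{BBM} later placed it among the cellular automata known as bootstrap percolation and studied it for random starting graphs.

\subsection{The running time of bootstrap processes}
On a finite graph the process eventually stops changing, and Bollob\'as asked how long this can take.

\begin{dfn}
The \emph{running time} of the $H$-process on $G$ is $\tau_H(G):=\min\{t\geq0:G_{t+1}=G_t\}$. We write $M_H(n)$ for the maximum of $\tau_H(G)$ over all graphs $G$ on $n$ vertices.
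\end{dfn}

Cliques were considered first. A step of the $K_3$-process halves all distances, rounding up, and so $M_{K_3}(n)=\ceil{\log_2(n-1)}$. The value $M_{K_4}(n)=n-3$ is due to Bollob\'as, Przykucki, Riordan and Sahasrabudhe \cite{BPRS} and to Matzke \cite{M}, while Balogh, Kronenberg, Pokrovskiy and Szab\'o \cite{BKPS} showed that cliques on six or more vertices have quadratic maximum running time. General graphs $H$ were taken up by Fabian, Morris and Szab\'o \cite{FMS1,FMS2,FMS3}, whose survey \cite{FMSsurvey} describes the area.

\subsection{The cycle bootstrap percolation process}
For $n\geq k\geq3$ put
\begin{equation}\label{eq:r}
r(n,k):=\begin{cases}
\ceil*{\log_{k-1}(n+k^2-4k+2)}&\text{if $k$ is odd;}\\
\ceil*{\log_{k-1}(2n+k^2-5k)}&\text{if $k$ is even.}
\end{cases}
\end{equation}
The main theorem of \cite{FMS1} states that $M_{C_k}(n)=r(n,k)$ when $n$ is sufficiently large in terms of $k$. Its proof needs $n$ to exceed about $k^{\binom k2}$. The authors remark, without proof, that this can be lowered to about $k^{k/2}$, and that for smaller $n$ a $k$-cycle with a chord outlasts their constructions. This leaves the value of $M_{C_k}(n)$ open in a range of $n$ that is superexponentially long in $k$.

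Our main result determines the function completely. Note that $M_{C_k}(n)=0$ for $n<k$.

\begin{thm}\label{thm:main}
For all $n\geq k\geq5$,
\[
M_{C_k}(n)=\max\big\{\floor{k/2}+1,\ r(n,k)\big\}.
\]
For $k\in\{3,4\}$ and $n\geq k$ we have $M_{C_k}(n)=r(n,k)$, with the single exception $M_{C_4}(4)=1$.
\end{thm}

\begin{rem}
For $k\geq5$, the formula of \cite{FMS1} therefore holds if and only if
\[
n>(k-1)^{(k-1)/2}-k^2+4k-2\quad(k\text{ odd}),\qquad 2n>(k-1)^{k/2}-k^2+5k\quad(k\text{ even}).
\]
From $n=k$ up to this point, $M_{C_k}(n)$ is constant. For instance, $M_{C_5}(n)=3$ for $5\leq n\leq57$ and $M_{C_6}(n)=4$ for $6\leq n\leq309$.
\end{rem}

The value $\floor{k/2}+1$ is attained by a graph on exactly $k$ vertices, padded with isolated vertices. One might expect that $r(n,k)$ is the answer, up to an additive constant, for connected graphs on more than $k$ vertices. Our second result shows that it is not. A path with a few extra leaves also has running time linear in $k$, and this example is best possible.

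\begin{thm}\label{thm:connected}
For all $n>k\geq100$, the maximum of $\tau_{C_k}(G)$ over all connected graphs $G$ on $n$ vertices is
\[
\max\big\{\floor{(k+9)/4},\ r(n,k)\big\}.
\]
\end{thm}

We have not optimised the constant $100$.

The proofs are self-contained. Our treatment of long paths and long odd walks (Sections \ref{sec:lower-r}, \ref{sec:paths} and \ref{sec:far}) uses the constructions and the strategy of \cite{FMS1}, reworked so that they apply after three or four steps. The main new ingredients are sharp bounds for the process on and near a single $k$-cycle (Sections \ref{sec:hamilton}, \ref{sec:local} and \ref{sec:connected}). In \cite{FMS1} the time spent there is bounded by the number of pairs of vertices involved.

\subsection*{Organisation}
Section \ref{sec:notation} fixes notation and Section \ref{sec:process} contains our basic tools. In Section \ref{sec:outline} we reduce Theorem \ref{thm:main} to a lower and an upper bound, which are proved in Sections \ref{sec:lower} and \ref{sec:upper}. Theorem \ref{thm:connected} is proved in Section \ref{sec:connected}.

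\section{Notation and preliminaries}\label{sec:notation}
From now on $k\geq4$, and $(G_t)_{t\geq0}$ is the $C_k$-process on $G$. We write $xy\in G_t$, or say that $x$ and $y$ are adjacent \emph{at time $t$}, if $xy$ is an edge of $G_t$. The process is monotone: if $G'\subseteq G_t$, then $G'_i\subseteq G_{t+i}$ for all $i$. We set
\[
\kappa:=k-1,\qquad h:=\floor{k/2}+1,\qquad s:=\floor{(k+1)/4},\qquad r:=r(n,k).
\]

\subsection*{Paths}
A \emph{$k$-path} is a copy of $P_k$, the path with $k$ vertices and length $\kappa$. Let $D_i$ be the set of all $m\geq1$ such that the ends of $P_{m+1}$ are adjacent at time $i$ in the process on $P_{m+1}$. Then $1\in D_0$ and $D_i\subseteq D_{i+1}$. Cutting a path into $\kappa$ pieces shows that
\begin{equation}\label{eq:sum}
\text{every sum of $\kappa$ elements of $D_i$ lies in $D_{i+1}$.}
\end{equation}
In particular $\kappa^i\in D_i$.

\subsection*{Cycles}
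The vertices of a cycle $C$ are called $c_0,c_1,\ldots$ in cyclic order, with indices taken modulo its length. We write $c_a\nearrow c_b$ for the arc $c_ac_{a+1}\ldots c_b$ and $c_a\searrow c_b$ for the arc $c_ac_{a-1}\ldots c_b$. Both consist of one vertex if $c_a=c_b$.

\subsection*{Admissible pairs}
Two distinct vertices of $G$ form an \emph{admissible pair} if they are joined by a walk in $G$, which is required to have odd length when $k$ is even. By induction, every edge of every $G_t$ is an admissible pair. Hence the components of $G$ evolve independently, and the process is over as soon as all admissible pairs are edges.

\subsection*{Frobenius numbers}
Let $\Sigma:=\{\alpha(k-2)+\beta k:\alpha,\beta\in\NN_0\}$. For odd $k$, let $F$ be the largest integer outside $\Sigma$. For even $k$ all elements of $\Sigma$ are even, and we let $F$ be the largest even integer outside $\Sigma$. The classical formula $ab-a-b$ for the Frobenius number of coprime integers $a,b$ gives
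\[
F=k^2-4k+2\quad(k\text{ odd}),\qquad F=\frac{k^2}2-3k+2=\frac{\kappa^2-1}2-2\kappa\quad(k\text{ even}).
\]
For a positive integer $R$, the inequality $R\geq r$ is therefore equivalent to
\begin{equation}\label{eq:R}
n-1<\kappa^R-F\quad(k\text{ odd}),\qquad 2n-5\leq\kappa^R-2F-k-2\quad(k\text{ even}).
\end{equation}
In the even case we used that $2n+k^2-5k$ is even and $\kappa^R$ is odd.

\section{The cycle process}\label{sec:process}
We begin with five ways in which a $k$-cycle produces new edges. The first, shifting a chord, is a classical device in the study of Hamilton cycles; compare \cite{CK}.

\begin{lem}\label{lem:rules}
Let $C$ be a $k$-cycle in $G_t$, let $x,y$ be distinct vertices outside $C$, and let $\eps\in\{1,-1\}$.
\begin{enumerate}[label=(\alph*)]
\item\label{shift} If $c_ac_b\in G_t$, then $c_{a+\eps}c_{b+\eps}\in G_{t+1}$.
\item\label{cross} If $c_ac_b$ and $c_{a+1}c_{b+1}$ are chords of $C$ in $G_t$, then $c_{a-1}c_{a+2}\in G_{t+1}$.
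\item\label{attach} If $G_t$ has a path of length $d\leq\kappa$ from $x$ to $c_a$ that meets $C$ only in $c_a$, then $xc_{a+\eps(d+1)}\in G_{t+1}$.
\item\label{two} If $xc_a,xc_b\in G_t$ and $c_{a+\eps}\neq c_{b+2\eps}$, then $c_{a+\eps}c_{b+2\eps}\in G_{t+1}$.
\item\label{pair} If $xc_a,yc_{a+3\eps}\in G_t$, then $xy\in G_{t+1}$.
\end{enumerate}
Here $x$ and $y$ need only exist in the parts that mention them.
\end{lem}

\begin{proof}
By symmetry let $\eps=1$. Part \ref{two} is trivial if $c_a=c_b$. Otherwise the required $k$-paths are
\begin{gather*}
\text{(a) } c_{a+1}\nearrow c_b\,c_a\searrow c_{b+1},\qquad
\text{(b) } c_{a+2}\nearrow c_b\,c_a\,c_{a+1}\,c_{b+1}\nearrow c_{a-1},\\
\text{(c) } x\ldots c_a\searrow c_{a+d+1},\qquad
\text{(d) } c_{a+1}\nearrow c_b\,x\,c_a\searrow c_{b+2},\qquad
\text{(e) } x\,c_a\searrow c_{a+3}\,y.\qedhere
\end{gather*}
\end{proof}

Repeated use of \ref{attach} with $d=1$ shows that, for $x$ outside $C$,
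\begin{equation}\label{eq:spread}
xc_a\in G_t\quad\Longrightarrow\quad xc_{a+2j}\in G_{t+i}\ \text{ whenever }|j|\leq i.
\end{equation}

The next two lemmas provide spanning paths in graphs with many short chords.

\begin{lem}\label{lem:square}
In the square of a path $z_1\ldots z_k$, any two vertices $z_a,z_b$ with $b\geq a+2$ are the ends of a spanning path.
\end{lem}

\begin{proof}
From $z_a$, descend in steps of two to one of $z_1,z_2$, move to the other, and ascend in steps of two to $z_{a+1}$. Follow the original path to $z_{b-1}$, and cover $z_{b-1},\ldots,z_k$ in the same manner, ending at $z_b$.
\end{proof}

\begin{lem}\label{lem:ladder}
Let $C$ be a cycle of length $N\geq5$ in a graph, and let $b=a+2m+1$ with $0\leq2m\leq N-3$. Suppose that $c_{a-1+2i}c_{a+2+2i}$ is an edge for all but at most one $i\in\{0,\ldots,m\}$. Then there is a path from $c_a$ to $c_b$ with vertex set $V(C)$.
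\end{lem}

\begin{proof}
Let $j$ be the exceptional index, chosen arbitrarily if there is none. Put $e_i:=c_{a-1+2i}c_{a+2i}$ for $0\leq i\leq m+1$. For $i\in\{0,\ldots,m\}\setminus\{j\}$, the edges $e_i$ and $e_{i+1}$ are joined by a matching of size two. So $e_0,\ldots,e_j$ are the rungs of a ladder. Going out along one side and back along the other, we cover it by a path from $c_a$ to $c_{a-1}$. Likewise, a path from $c_{b+1}$ to $c_b$ covers $e_{j+1},\ldots,e_{m+1}$. Join these two paths by the arc $c_{a-1}\searrow c_{b+1}$.
\end{proof}

Every $k$-path of $G$ becomes a $k$-cycle at time $1$. We can choose this cycle close to any given ball.

\begin{lem}\label{lem:centre}
Let $G$ be a connected graph containing a $k$-path, let $v\in V(G)$, and let $\rho\geq(k-3)/2$ be an integer. Then $G$ has a $k$-path $P$ such that every vertex within distance $\rho$ of $v$ is within distance $\rho$ of $P$.
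\end{lem}

\begin{proof}
Choose $P$ with $\dist(v,P)$ minimal, and let $Q$ be a shortest path from $v$ to $P$. Suppose that $\dist(x,v)\leq\rho<\dist(x,P)$. A shortest path from $x$ to $v$ then avoids $P$. Follow it to its first vertex $w$ on $Q$, continue along $Q$ to $P$, and then along $P$ to its farther end. The resulting path has length at least $\rho+1+\kappa/2\geq\kappa$, so it contains a $k$-path through $w$. But $w\in V(Q)\setminus V(P)$ is closer to $v$ than $P$ is, a contradiction.
\end{proof}

Finally, a shortest odd walk can repeat vertices only symmetrically about one of its edges. This is shown in \cite{FMS1}, and we include a short proof.

\begin{lem}\label{lem:walk}
Let $u_0\ldots u_L$ be a shortest odd walk between two distinct vertices of a graph with at most $n$ vertices, where $n\geq3$. After reversing the walk if necessary, we can write $L=\ell+\ell'+1$ with $\ell\geq\ell'\geq0$ such that $u_i=u_j$ and $i\neq j$ imply $i+j=2\ell+1$. Moreover, $\ell\leq n-2$ and $L\leq2n-5$.
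\end{lem}

\begin{proof}
Each subwalk is a shortest walk of its parity between its ends. In particular, if $u_i=u_j$ with $i<j$, then $j-i$ is odd. Suppose also $u_{i'}=u_{j'}$ with $i\leq i'<j'$. The subwalk between positions $i,j'$ and the subwalk between positions $j,i'$ have the same ends and the same parity, so $j'-i=|j-i'|$. As $i'-j<j'-i$, this gives $i'+j'=i+j$. Let $2\ell+1$ be this common sum, or let $2\ell+1=L$ if no vertex is repeated. Reversing the walk exchanges $\ell$ and $\ell':=L-1-\ell$, so we may assume $\ell\geq\ell'$.

The vertices $u_0,\ldots,u_{\ell+1}$ are distinct, so $\ell\leq n-2$. If $\ell>\ell'$, then $L\leq2\ell-1\leq2n-5$. If $\ell=\ell'\geq1$, then $u_L$ is yet another vertex, so $\ell\leq n-3$ and again $L\leq2n-5$. The case $L=1$ is trivial.
\end{proof}

\section{Proof outline}\label{sec:outline}
There are two reasons why an edge may appear late. Its ends may be far apart, and distances shrink by a factor of at most $\kappa$ in each step. This accounts for the term $r$. Alternatively, the graph may be so small that new edges can only creep around one $k$-cycle at bounded speed. This accounts for the term $h$. The following definition separates the two situations, and the point of our upper bound is that the two delays never add up.

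\begin{dfn}\label{def:local}
A pair of distinct vertices $x,y$ is \emph{local} if there is a $k$-cycle $C$ in $G_1$ such that, with distances measured in $G_1$,
\begin{itemize}
\item for odd $k$, both $x$ and $y$ are within distance $k-3$ of $C$;
\item for even $k$, there is an odd walk from $x$ to $y$ in $G_1$ all of whose vertices are within distance $k-2$ of $C$.
\end{itemize}
\end{dfn}

\begin{thm}[Upper bound part]\label{thm:upper}
Let $n\geq k\geq4$. Let $G$ be a connected graph on at most $n$ vertices that contains a $k$-path and is neither $P_k$ nor $C_k$, and let $x,y$ be an admissible pair.
\begin{enumerate}[label=(\roman*)]
\item\label{up1} If $k\geq5$ and $|V(G)|=k$, then $xy\in G_h$.
\item\label{up2} If $k\geq5$, $|V(G)|>k$ and the pair is local, then $xy\in G_h$.
\item\label{up3} If $k\geq5$ and the pair is not local, then $xy\in G_R$, where $R:=\max\{r,3\}$ for odd $k$ and $R:=\max\{r,4\}$ for even $k$.
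\item\label{up4} If $k=4$, then $xy\in G_r$. If $n=k=4$, then $xy\in G_1$.
\end{enumerate}
\end{thm}

In such a graph every admissible pair eventually becomes an edge. For a lower bound it is thus enough to find an admissible pair that is missing for a long time.

\begin{thm}[Lower bound part]\label{thm:lower}
Let $n\geq k\geq4$. Among the graphs $G$ as in Theorem \ref{thm:upper}, there is
\begin{enumerate}
\item\label{low1} one with $k$ vertices and an admissible pair that is not in $G_{h-1}$, provided that $k\geq5$;
\item\label{low2} one with $n$ vertices and an admissible pair that is not in $G_{r-1}$, provided that $r\geq3$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $k=3$ is the formula for $M_{K_3}(n)$ from the introduction, so let $k\geq4$. A component that has no $k$-path, or equals $P_k$ or $C_k$, has running time at most $1$. All other components are covered by Theorem \ref{thm:upper}. This gives the upper bounds, as $h=3$ for $k=5$ and $h\geq4$ for $k\geq6$.

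For $k\geq5$, part \eqref{low1} of Theorem \ref{thm:lower} gives $M_{C_k}(n)\geq h$ after adding isolated vertices, and part \eqref{low2} gives $M_{C_k}(n)\geq r$ whenever $r>h$. For $k=4$, part \eqref{low2} covers $n\geq7$, and $P_4$ covers $n=4$. If $k=4$ and $n\in\{5,6\}$, then $r=2$. Here we take a triangle with a pendant path of length two, and an isolated vertex if $n=6$. The ends of the pendant path form an admissible pair that is missing at time $1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Proof of part \eqref{low1} of Theorem \ref{thm:lower}}
We use a cycle with a chord, as suggested in \cite{FMS1}, and gain a step by deleting one of its edges. Let $G$ be a path $p_0\ldots p_{k-1}$ together with the edge $p_1p_3$. It contains a triangle, so all pairs are admissible. As $k\geq5$, both $p_0$ and $p_{k-1}$ have degree one, and $p_0p_{k-1}$ is the only edge added in the first step. Thus $G_1$ is a $k$-cycle $C$ with a single chord, which we label $c_{-1}c_1$.

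Suppose that $c_j$ and both its neighbours on $C$ have degree two in $G_t$. A Hamilton path starting at $c_j$ omits the edge to one of these neighbours, which must then be the other end of the path. Hence $c_j$ still has degree two in $G_{t+1}$. By induction, all vertices at distance more than $t$ from $c_0$ along $C$ have degree two in $G_t$, for every $t\geq1$.

In particular $c_{h-1}$ has degree two up to time $h-2$. Until then no Hamilton path joins its neighbours $c_{h-2}$ and $c_h$. These two vertices are not adjacent in $G_1$, so they are not adjacent in $G_{h-1}$.\qed

\subsection{Proof of part \eqref{low2} of Theorem \ref{thm:lower}}\label{sec:lower-r}
Both constructions, and the use of $\Sigma$, come from \cite{FMS1}. They rest on the fact that
\begin{equation}\label{eq:steps}
\kappa-d\in\{0,\ k-2,\ k,\ 2k-2\}\subseteq\Sigma\qquad\text{for all }d\in\{\pm1,\pm\kappa\}.
\end{equation}

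Let $k$ be odd and let $G$ be the path on $0,1,\ldots,n-1$. We claim that $\kappa^i-(y-x)\in\Sigma$ whenever $i\geq1$ and $xy\in G_i$. For $i=1$ this is \eqref{eq:steps}. For an edge that is new at time $i+1$, sum the claim for time $i$ along a $k$-path. For an older edge, add $\kappa^{i+1}-\kappa^i=\kappa^i(k-2)\in\Sigma$. This proves the claim. Since \eqref{eq:R} fails for $R=r-1$, the number $\kappa^{r-1}-F\geq2k-1$ is a vertex of $G$. As $F\notin\Sigma$, it is not adjacent to $0$ at time $r-1$.

Now let $k$ be even and put
\[
\ell:=\frac{\kappa^{r-1}-\kappa}2-F-1.
\]
Then $\ell\geq\kappa$ because $r\geq3$, and $n\geq\ell+3$ because \eqref{eq:R} fails for $R=r-1$. Let $G$ consist of a path $v_0\ldots v_\ell$, a vertex $w_0$ adjacent to $v_0$ and $v_1$, and $n-\ell-2$ further leaves attached to $v_{\ell-1}$, one of which we call $w_\ell$. Give $v_j$ the \emph{level} $j$, give $w_0$ level $0$, and give all leaves level $\ell$. Call an edge of $G_1$ \emph{regular} if the levels of its ends differ by $1$ or $\kappa$. A $k$-path of $G$ either is monotone in level, or contains $v_0w_0$ and joins the levels $0$ and $k-2$. So the ends of every irregular edge of $G_1$ have levels in $\{0,k-2\}$.

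Suppose that the admissible pair $v_\ell w_\ell$ lies in $G_{r-1}$. Replacing edges by the $k$-paths that created them, we obtain an odd walk from $v_\ell$ to $w_\ell$ in $G_1$ of length at most $\kappa^{r-2}$. Regular edges change the parity of the level, so the walk has an irregular edge. From one of its ends, it therefore reaches level $0$ or $k-2$ using exactly $t=(\kappa^{r-2}-1)/2-j$ edges, all regular, for some $j\geq0$. By \eqref{eq:steps}, one of $t\kappa-\ell$ and $t\kappa-\ell+k-2$ lies in $\Sigma$. In either case $\Sigma$ contains
\[
t\kappa-\ell+k-2=F-(j-1)\kappa.
\]
This number must be even, so $j$ is odd. As $2\kappa\in\Sigma$, we conclude that $F\in\Sigma$, a contradiction.\qed

\section{Upper bounds}\label{sec:upper}
We prove the four parts of Theorem \ref{thm:upper} in turn. Section \ref{sec:paths} contains the facts about paths that are needed for part \ref{up3}.

\subsection{Proof of part \ref{up1} of Theorem \ref{thm:upper}}\label{sec:hamilton}
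Here $G_1$ contains a Hamilton cycle $C$ with a chord. If $k$ is even and $G$ is not bipartite, we choose a chord whose ends are at even distance on $C$. Then every admissible pair of $G$ is admissible in the cycle with this one chord, and it suffices to prove the following.

\begin{prop}\label{prop:chord}
Let $k\geq5$ and $2\leq d\leq k/2$, and let $G$ be a $k$-cycle $C$ with the chord $c_0c_d$. Then all admissible pairs are adjacent at time $\floor{k/2}$.
\end{prop}

\begin{proof}
Put $t:=\floor{k/2}-1$. By Lemma \ref{lem:rules}\ref{shift}, $G_t$ contains $c_jc_{j+d}$ for all $|j|\leq t$. These are $k-2$ consecutive values of $j$ if $k$ is odd, and $k-1$ if $k$ is even. If $d=2$, then $G_t$ contains the square of a Hamilton path, and $G_{t+1}$ is complete by Lemma \ref{lem:square}.

Let $d\geq3$. We claim that $G_t$ contains $c_jc_{j+3}$ for all but at most two consecutive values of $j$, and for all $j$ if $k$ is even and $d\geq4$. For $d=3$ we have just seen this. If $d\geq4$, then $t\geq3$. Applying Lemma \ref{lem:rules}\ref{cross} at both ends of the chords present at time $t-1$, we get $c_{j-1}c_{j+2}\in G_t$ for all
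\[
j\in[-t+1,\,t-2]\cup[d-t+1,\,d+t-2].
\]
Since $d\leq t+1\leq2t-2$, this union consists of $2t-2+d\geq2\floor{k/2}$ consecutive integers. The claim follows.

Consider a pair $c_a,c_b$ with $b=a+2m+1$ and $0\leq 2m\leq k-3$. No two of the indices $a-1+2i$, $0\leq i\leq m$, are consecutive modulo $k$. Hence Lemma \ref{lem:ladder} applies in $G_t$, and $c_ac_b\in G_{t+1}$. This covers all admissible pairs outside $E(C)$ unless $k$ and $d$ are both even.

In that case $d\geq4$, and it remains to join $c_a$ to $c_b$ when $a\equiv b\pmod2$. At most one of the chords $c_jc_{j+d}$ is missing from $G_t$, so $c_{a+1}$ has a neighbour $z\in\{c_{a+1-d},c_{a+1+d}\}$. The arc $c_{a+2}\nearrow c_{a-1}$ and the edge $c_{a-1}c_{a+2}$ form a cycle $C'$ of length $k-2$ in $G_t$. We show that $z$ and $c_b$ are joined by a path with vertex set $V(C')$. This is clear if they are the two ends of the arc. Otherwise, apply Lemma \ref{lem:ladder} to $C'$ and the part of the arc between $z$ and $c_b$, which has odd length. Each pair required by the lemma has the form $c_jc_{j+3}$, apart from one pair if $z$ or $c_b$ is an end of the arc. So the path exists. Prefixing it by $c_ac_{a+1}$ gives a Hamilton path from $c_a$ to $c_b$ in $G_t$.
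\end{proof}

\subsection{Proof of part \ref{up2} of Theorem \ref{thm:upper}}\label{sec:local}
Let $C$ be a cycle as in Definition \ref{def:local}. As $G$ is connected and has more than $k$ vertices, some vertex $x_0$ outside $C$ has a neighbour on $C$ in $G$, which we label $c_0$. By \eqref{eq:spread},
\begin{equation}\label{eq:x0}
x_0c_{2j}\in G_{t+1}\qquad\text{whenever }|j|\leq t.
\end{equation}

\subsubsection*{Odd $k$}
Here $h=(k+1)/2$. Suppose first that $x=c_a$ and $y=c_b$. By \eqref{eq:x0}, at time $h-1$ the vertex $x_0$ is adjacent to all of $C$ except possibly $c_1$ and $c_{-1}$. So Lemma \ref{lem:rules}\ref{two} gives $xy\in G_h$ provided that, modulo $k$,
\[
a\notin\{0,2\eps\}\quad\text{and}\quad b\notin\{\eps,3\eps\}\qquad\text{for some }\eps\in\{1,-1\}.
\]
The sets $\{1,3\}$ and $\{-1,-3\}$ are disjoint modulo $k$, so such an $\eps$ exists if $a\notin\{0,\pm2\}$. By symmetry we are left with $a,b\in\{0,\pm2\}$. Then we may assume that $a=-2\eps$ and $b\in\{0,2\eps\}$ for some $\eps$, and this $\eps$ works.

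Next let $x$ lie outside $C$, with a shortest path to $C$ in $G_1$ that has length $d$ and ends at $c_a$. By Lemma \ref{lem:rules}\ref{attach}, $x$ is adjacent to $c_{a-(d+1)}$ and $c_{a+(d+1)}$ at time $2$. The cyclic order $c_0,c_2,c_4,\ldots$ contains all vertices of $C$, and in it these two neighbours are $d+1\in[2,k-2]$ places apart. By \eqref{eq:spread}, for $i\geq1$ the vertex $x$ has at least $\min\{k,2i+3\}$ neighbours on $C$ at time $i+2$. In particular it is adjacent to all of $C$ at time $h$.

It remains to consider the case that $y$ also lies outside $C$. If $k\geq7$, then at time $h-1$ each of $x,y$ has at most two non-neighbours on $C$. So $xc_j,yc_{j+3}\in G_{h-1}$ for some $j$, and Lemma \ref{lem:rules}\ref{pair} applies.

If $k=5$, then $d\in\{1,2\}$, and in both cases $x$ is adjacent to $c_{a\pm2}$ at time $2$. Likewise $y$ is adjacent to $c_{b\pm2}$, where $c_b$ is a vertex of $C$ closest to $y$. Lemma \ref{lem:rules}\ref{pair} gives $xy\in G_3$ if $x$ and $y$ have distinct, non-consecutive neighbours on $C$ at time $2$. This is so if $c_a\neq c_b$, and also if $c_a=c_b$ is adjacent to $x$ or $y$ in $G_1$. Otherwise both are at distance two from $C$. The middle vertex $z$ of the path from $x$ to $c_a$ is then different from $y$, and $xc_{a+2}zc_{a-2}y$ is a $5$-path in $G_2$.

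\subsubsection*{Even $k$}
Give $c_j$ the \emph{colour} $j\bmod2$. Say that a vertex outside $C$ has colour $i$ if at time $2$ it has a neighbour of colour $1-i$ on $C$. Such a vertex may have both colours, or none.

\begin{clm}\label{clm:colour}
Both $x$ and $y$ have a colour, and at least one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item\label{colA} Some vertex outside $C$ has both colours.
\item\label{colB} In $G_1$, the cycle $C$ has a chord whose ends have the same colour.
\item\label{colC} The vertices $x$ and $y$ have different colours.
\end{enumerate}
\end{clm}

\begin{proof}
For each vertex $u$ of the odd walk in Definition \ref{def:local}, fix a shortest path $Q_u$ from $u$ to $C$ in $G_1$. If it has length $d$ and ends at $c_a$, then $u$ has colour $a+d\bmod2$ by Lemma \ref{lem:rules}\ref{attach}. Suppose that \ref{colA} and \ref{colB} fail. It suffices to show that consecutive vertices $u,w$ of the walk have different colours. This is clear if both lie on $C$. Otherwise, let $u$ be at least as far from $C$ as $w$. Then $u$ lies neither on $C$ nor on $Q_w$, and $uQ_w$ is a path of length at most $\kappa$. By Lemma \ref{lem:rules}\ref{attach}, $u$ has the colour opposite to that of $w$.
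\end{proof}

We have $2s+1\geq k/2$. By \eqref{eq:x0}, $x_0$ is adjacent to all vertices of colour $0$ on $C$ at time $s+1$. Lemma \ref{lem:rules}\ref{two} for the vertices on $C$, and \eqref{eq:spread} for the others, now show that in $G_{s+2}$ every vertex of colour $i$ is adjacent to all vertices of colour $1-i$ on $C$. If $x$ and $y$ can be assigned different colours, they are therefore joined in $G_{s+2}$ by a $k$-path whose inner vertices lie on $C$ and alternate in colour.

Otherwise $x$ and $y$ have the same unique colour, say $0$, and \ref{colA} or \ref{colB} holds. Then $G_{s+2}$ has an edge $zz'$, avoiding $x$ and $y$, such that $z\in V(C)$ and both ends have colour $1$. In case \ref{colA} we take $z'$ to be the vertex with both colours. In case \ref{colB} we take the chord or its shift from Lemma \ref{lem:rules}\ref{shift}. Start with $xzz'$, continue through $k-4$ unused vertices of $V(C)\setminus\{y\}$ with colours $0,1,\ldots,0,1$, and end at $y$. This is a $k$-path in $G_{s+2}$.

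In all cases $xy\in G_{s+3}$, and $s+3\leq h$ for every even $k\geq6$.\qed

\subsection{Results on paths}\label{sec:paths}

\begin{prop}\label{prop:paths}
Let $k\geq5$, $i\geq3$ and $m<\kappa^i-F$. Suppose that $k$ is odd and $m\geq2k-4$, or that $k$ is even, $m$ is odd and $m\geq\kappa$. Then $m\in D_i$.
\end{prop}

\begin{proof}
We first show that, for all $i\geq2$ and $\alpha,\beta\in\NN_0$,
\begin{equation}\label{eq:deficit}
\kappa^i-\alpha(k-2)-\beta k\in D_i\qquad\text{if }\alpha+\beta\leq(k-3)\kappa^{i-2}.
\end{equation}
For $i=2$ put $a:=\kappa-\alpha-\beta\geq2$. The number in question is $a\kappa-\beta+\alpha$, and
\[
0,\quad\kappa,\kappa-1,\ldots,\kappa-\beta,\quad2\kappa-\beta,3\kappa-\beta,\ldots,a\kappa-\beta,\quad a\kappa-\beta+1,\ldots,a\kappa-\beta+\alpha
\]
is a $k$-path at time $1$ in the process on the path of that length. For $i\geq3$, divide the $\alpha+\beta$ subtracted terms into $\kappa$ groups of size at most $(k-3)\kappa^{i-3}$, and use induction and \eqref{eq:sum}.

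Now let $m$ be as in the statement. By the definition of $F$ we can write $\kappa^i-m=\alpha(k-2)+\beta k$ with $\alpha,\beta\in\NN_0$, and we may assume that $\alpha\leq k-1$. If $m\geq(k+1)\kappa^{i-2}+\kappa$, then
\[
k(\alpha+\beta)=\kappa^i-m+2\alpha\leq k(k-3)\kappa^{i-2}+k-1,
\]
and \eqref{eq:deficit} gives $m\in D_i$. So assume that $m<(k+1)\kappa^{i-2}+\kappa$. We use induction on $i$.

Let $i=3$, so that $m<(k+2)\kappa$. The set $T:=\{k-1,k+1,\ldots,3k-5\}$ lies in $D_2$, because of $\kappa\in D_1$ and the case $\alpha+\beta=k-3$ of \eqref{eq:deficit}. For $1\leq j\leq\kappa$, add up $j$ elements of $T$ and $\kappa-j$ ones. By \eqref{eq:sum}, $D_3$ contains all integers in
\[
[\kappa+j(k-2),\ \kappa+3j(k-2)]
\]
with the parity of $\kappa+jk$. The intervals for $j$ and $j+2$ intersect. The odd values of $j$ thus give all odd integers from $2k-3$ up to $\kappa+3(k-2)^2$. The even values, together with $T$, give all integers with the parity of $\kappa$ from $\kappa$ up to the same bound. As $\kappa+3(k-2)^2\geq(k+2)\kappa$ for $k\geq5$, we get $m\in D_3$.

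Let $i\geq4$. By induction we may assume that $m\geq\kappa^{i-1}-F$. Using $\kappa\geq4$ and $F+3\leq\kappa^2$, we obtain
\[
2k-3\leq\kappa^2-\kappa\leq\frac m\kappa<(\kappa+2)\kappa^{i-3}+1\leq\kappa^{i-1}-F-2.
\]
Hence $m$ is a sum of $\kappa$ integers from $[2k-3,\kappa^{i-1}-F-2]$. If $k$ is even, then $m$, $\kappa$ and both ends of this interval are odd, so the summands can be taken odd. They lie in $D_{i-1}$ by induction, and \eqref{eq:sum} completes the proof.
\end{proof}

\subsection{Proof of part \ref{up3} of Theorem \ref{thm:upper}}\label{sec:far}
Let $k$ be odd, and take a shortest path from $x$ to $y$ in $G$, of length $m$. If $m\leq k-2$, the pair is local by Lemma \ref{lem:centre}, applied to a middle vertex of the path with $\rho=k-3$. If $k-1\leq m\leq2k-4$, it is local because the first $k$ vertices of the path span a cycle in $G_1$. So $m>2k-4$. Also $m\leq n-1<\kappa^R-F$ by \eqref{eq:R}, and Proposition \ref{prop:paths} gives $xy\in G_R$.

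From now on let $k\geq6$ be even. Let $u_0\ldots u_L$ be a shortest odd walk in $G$ between $x$ and $y$, with $\ell,\ell'$ as in Lemma \ref{lem:walk}, and say $x=u_0$. Both $u_0\ldots u_{\ell+1}$ and $u_\ell\ldots u_L$ are paths. If $\ell\leq k-3$, the pair is local by Lemma \ref{lem:centre} with $v=u_\ell$ and $\rho=k-2$. If $\ell=k-2$, it is local because $u_0\ldots u_{\ell+1}$ is a $k$-path. Hence $\ell\geq\kappa$. Put
\[
N:=\kappa^{R-1}\geq\kappa^3\qquad\text{and}\qquad\delta:=\kappa^R-L.
\]
By Lemma \ref{lem:walk} and \eqref{eq:R} we have $\delta\geq2F+k+2$. The next two claims complete the proof.

\begin{clm}
If $\delta\geq\kappa^3/2$, then $xy\in G_R$.
\end{clm}

\begin{proof}
We turn the walk into an odd path in $G_1$. Write $v_j:=u_{\ell-j}$ for $0\leq j\leq\ell$ and $w_j:=u_{\ell+1+j}$ for $0\leq j\leq\ell'$. Then $v_i=w_j$ is possible only if $i=j$, and moreover $v_0\neq w_0$ and $v_\ell\neq w_{\ell'}$.

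For $0\leq b<\kappa$, we call the sequences
\[
0,1,\ldots,b,\ b+\kappa,\ldots,b+q\kappa\qquad\text{and}\qquad0,\kappa,\ldots,q\kappa,\ q\kappa+1,\ldots,q\kappa+b
\]
the \emph{early} and the \emph{late route} to $q\kappa+b$. Write $\ell=q\kappa+b$ and $\ell'=q'\kappa+b'$ with $0\leq b,b'<\kappa$, and note that $q\geq1$. Choose a sequence $I$ from $0$ to $\ell$ and a sequence $I'$ from $0$ to $\ell'$ by the first of the following rules that applies.
\begin{itemize}
\item If $q'=0$ or $b'\geq\max\{b,1\}$, let $I$ be the late route and $I'$ the early route.
\item If $b>b'$, let $I$ be the early route and $I'$ the late route.
\item If $b=b'=0$, let $I$ be the early route to $\ell-1$ followed by $\ell$, and let $I'$ be the late route.
\end{itemize}
In each case the nonzero terms of the late route are at least $\kappa$. The terms of an early route that are at least $\kappa$ all have the same residue modulo $\kappa$. Comparing residues, we see that $I$ and $I'$ have no common terms other than $0$ and, if $\ell=\ell'$, their last term.

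Therefore the vertices $v_j$, $j\in I$, and $w_j$, $j\in I'$, are distinct. They form a path from $x$ to $y$ in $G_1$ through the edge $v_0w_0$. Each of its edges spans an odd number of edges of the walk, so its length $m$ is odd, and
\[
m\leq q+q'+2\kappa-1<\frac L\kappa+2\kappa-1\leq N-\frac{\kappa^2}2+2\kappa-1<N-F.
\]
Since $\ell\geq\kappa$, the vertex $x$ lies on a $k$-cycle in $G_1$. The pair is not local, so $m\geq\kappa$. Proposition \ref{prop:paths} gives $m\in D_{R-1}$, and thus $xy\in G_R$.
\end{proof}

\begin{clm}
If $\delta<\kappa^3/2$, then $xy\in G_R$.
\end{clm}

\begin{proof}
The odd integers that are congruent to $\ell$ or $\ell+1$ modulo $\kappa$ have gaps alternately $k-2$ and $k$. So one of them, say $m$, lies between the odd numbers $N-F-k$ and $N-F-2$, inclusive. Put
\[
m':=L-m-(\kappa-2)N=2N-\delta-m.
\]
Then $m'$ is odd, and $m'\leq N-F-2$ because $\delta\geq2F+k+2$. Both $F+k$ and $\delta$ are less than $N/2$, so $m,m'>N/2$. By Proposition \ref{prop:paths}, $m,m'\in D_{R-1}$.

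From $\ell\leq n-2$ and \eqref{eq:R} we get $2\ell+1<\kappa^R$. Hence
\begin{equation}\label{eq:balanced}
\ell-\ell'=2\ell+1-L<\delta<m\qquad\text{and}\qquad2\ell'+1=L-(\ell-\ell')>\kappa^R-2\delta>4N.
\end{equation}
We claim that
\[
u_0,\ u_m,\ u_{m+N},\ \ldots,\ u_{m+(\kappa-2)N}=u_{L-m'},\ u_L
\]
is a $k$-path in $G_{R-1}$. By \eqref{eq:balanced} we have $m,m'<\ell'\leq\ell$. So $u_0\ldots u_m$ and $u_{L-m'}\ldots u_L$ are paths in $G$, which provide the first and the last edge.

The vertices $u_i$ with $i\equiv m\pmod\kappa$ are distinct, as $2m\not\equiv2\ell+1\pmod\kappa$. By the choice of $m$, the subwalk between two consecutive ones lies within $u_0\ldots u_{\ell+1}$ or within $u_\ell\ldots u_L$, and so it is a $k$-path. These vertices therefore form a path in $G_1$, and $\kappa^{R-2}\in D_{R-2}$ provides the remaining edges.

Finally, $u_0$ can reappear in the walk only at position $2\ell+1\geq L$, and $u_L$ only at position $\ell-\ell'<m$. As $u_0\neq u_L$, the $k$ listed vertices are distinct, and $xy\in G_R$.
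\end{proof}

\subsection{Proof of part \ref{up4} of Theorem \ref{thm:upper}}
Let $k=4$. Take a shortest odd walk $u_0\ldots u_L$ between $x$ and $y$ as in Lemma \ref{lem:walk}, and put $\sigma:=2\ell+1\geq L$. A subwalk of length three with distinct ends is a path. So if $L\leq3$, which is always the case for $n=4$, then $xy\in G_1$. By \eqref{eq:R}, we may now assume that $5\leq L\leq3^r-2$.

For an integer $a\geq0$ with residue $b\in\{0,1,2\}$ modulo $3$, let $I(a):=\{0,\ldots,b\}\cup\{b+3,b+6,\ldots,a\}$. Define
\[
I:=\begin{cases}
I(L)&\text{if }\sigma\not\equiv2L\pmod3;\\
I(L-1)\cup\{L\}&\text{if }\sigma\equiv2L\pmod3\text{ and }\sigma>L;\\
I(L-4)\cup\{L-3,L\}&\text{if }\sigma\equiv2L\pmod3\text{ and }\sigma=L.
\end{cases}
\]
We check that no two elements of $I$ sum to $\sigma$, except possibly $0$ and $L$.
\begin{itemize}
\item In the first case, such a pair must contain an element not congruent to $L$, which is $0$ or $1$. This forces $\sigma=L$, and $L-1\notin I$.
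\item In the second case $\sigma\geq L+2$, so the pair avoids $0$ and $1$. Its sum is then congruent to $2L-2$ or $2L-1$.
\item In the third case $L\geq9$ is a multiple of $3$. The only elements of $I$ with residue $0$ or $1$ are $0,1,L-3,L$, and neither $L-1$ nor $3$ lies in $I$.
\end{itemize}
Thus the vertices $u_i$, $i\in I$, are distinct. Consecutive elements of $I$ differ by $3$, except for at most three differences equal to $1$. We obtain a path from $x$ to $y$ in $G_1$ whose length $m$ is odd and at most $(L+6)/3<3^{r-1}+2$. So $m\leq3^{r-1}$. By \eqref{eq:sum} and induction, $D_i$ contains every odd positive integer up to $3^i$. Hence $xy\in G_r$.\qed

\section{Connected starting graphs}\label{sec:connected}
We now prove Theorem \ref{thm:connected}. Throughout this section $n>k\geq100$, so that $s\geq25$. Note that $\floor{(k+9)/4}=s+2$ and $4s-1\leq k\leq4s+2$.

\subsection{Lower bound}
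In view of Theorems \ref{thm:upper} and \ref{thm:lower}\eqref{low2}, we only need a connected $n$-vertex graph with a $k$-path in which some admissible pair is missing at time $s+1$. Let $G$ be a $k$-path with a set $X$ of $n-k$ leaves attached to its third vertex. No $k$-path of $G$ ends in $X$. So $G_1$ is a $k$-cycle $C$ with leaves attached to one vertex, which we label $c_0$.

For $0\leq t\leq s-1$ let $Z_t:=X\cup\{c_j:|j|\leq2t\}$. Call the vertices $c_{-2t},c_{-2t+2},\ldots,c_{2t}$ \emph{even}, the other vertices of $Z_t$ \emph{odd}, and the $k-4t-1\geq2$ vertices outside $Z_t$ \emph{outer}. We show by induction that every edge of $G_{t+1}$ outside $C$ joins an even and an odd vertex of $Z_t$. This is true for $t=0$.

Suppose that it holds for $t$. The outer vertices then have degree two in $G_{t+1}$, and exactly two edges join them to $Z_t$. A path inside $Z_t$ has at most $4t+3$ vertices, at most $4t+2$ if one end is even, and at most $4t+1$ if both ends are. Let $P$ be a $k$-path in $G_{t+1}$.
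\begin{itemize}
\item If both ends of $P$ are outer, then $P$ meets $Z_t$ in a path from $c_{2t}$ to $c_{-2t}$. So $P$ contains all outer vertices, and its ends are consecutive on $C$.
\item If exactly one end is outer, then up to reflection $P$ enters $Z_t$ along $c_{-2t-1}c_{-2t}$ and stays there. It has $4t+1$ or $4t+2$ vertices in $Z_t$. In the first case it joins $c_{2t+1}$ to an even vertex, which is not $c_{-2t}$ if $t\geq1$. In the second case it joins $c_{2t+2}$ to an odd vertex.
\item If no end is outer and $k>4t+3$, then $P$ runs through all outer vertices. It meets $Z_t$ in two paths that start at even vertices and have $4t+1$ vertices in total. So one end of $P$ is even and the other is odd.
\end{itemize}
For $t\leq s-2$ this proves the statement for $t+1$. For $t=s-1$, the second item shows that no $k$-path of $G_s$ joins $c_{2t+1}$ to $c_{-2t}$. This pair is admissible and is not an edge of $G_s$, so it is missing from $G_{s+1}$.

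\subsection{Upper bound}
By Theorem \ref{thm:upper}\ref{up3}, it is enough to sharpen part \ref{up2} as follows.

\begin{prop}
If $k\geq100$ and $G$ is connected with more than $k$ vertices, then every local pair $x,y$ is adjacent at time $s+2$.
\end{prop}

\begin{proof}
Let $C$, $x_0$ and, for even $k$, the colours be as in Section \ref{sec:local}.

Suppose first that $k$ is even and some vertex $z$ has both colours. At time $2$ it has neighbours $c_a,c_b$ with $b-a$ odd and $0<b-a\leq2s+1$. By \eqref{eq:spread} it has two consecutive neighbours on $C$ at time $t:=\ceil{s/2}+2$, which yields a cycle of length $k+1$. At time $t+1$ all pairs at distance two on this cycle are adjacent. By Lemma \ref{lem:square}, $V(C)$ is a clique at time $t+2$. Each of $x,y$ lies on $C$ or has at least two neighbours on $C$ by then, so $xy\in G_{t+3}\subseteq G_{s+2}$. Hence, for even $k$, we may assume that no vertex has both colours.

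We may also assume that $xy\notin\Gamma:=G_{s+1}$, and we look for a $k$-path from $x$ to $y$ in $\Gamma$. By \eqref{eq:x0} at time $s$ and Lemma \ref{lem:rules}\ref{two}, $\Gamma$ contains $c_ic_j$ and $c_{-i}c_{-j}$ for all odd $i\in[-2s+3,2s-1]$ and all even $j\in[-2s+4,2s]$. In particular it contains all edges between
\[
A_0:=\{c_j:j\text{ even},\ |j|\leq2s-2\}\qquad\text{and}\qquad A_1:=\{c_j:j\text{ odd},\ |j|\leq2s-3\}.
\]
Say that a vertex has \emph{type $i$} if it has at least $20$ neighbours in $A_{1-i}$ in $\Gamma$. The vertices $c_{\pm2s}$ have type $0$, while $x_0$ and $c_{\pm(2s-1)}$ have type $1$. Add $c_{2s}$ to $A_0$, and add $x_0$ and $c_{2s-1}$ to $A_1$. If $k>4s$, also add $c_{-2s}$ to $A_0$ and $c_{-2s+1}$ to $A_1$. Call the resulting sets $B_0$ and $B_1$. They are disjoint, each has size $\ceil{k/2}$, and all vertices of $B_i$ have type $i$.

A vertex outside $C$ with a neighbour on $C$ at time $2$ has at least $2s-1$ neighbours on $C$ in $\Gamma$, by \eqref{eq:spread}. At most five vertices of $C$ lie outside $A_0\cup A_1$, so such a vertex has a type. For even $k$, every vertex of colour $i$ has type $i$, except possibly $c_{2s+1}$ when $k=4s+2$.

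We now assign \emph{labels}. For even $k$, the label of a vertex is its colour. For odd $k$ we have $V(C)\subseteq B_0\cup B_1$. Here we give the vertices of $B_i$ the label $i$, and if $x$ or $y$ lies outside $B_0\cup B_1$, we label it by one of its types. Along our path the labels will alternate, except on one \emph{switching edge} $e$ in the following two cases.
\begin{itemize}
\item If $k$ is odd and $x,y$ have different labels, let $e:=c_{2s}c_{2s+1}$. Both ends of $e$ lie in $B_0$.
\item If $k$ is even and $x,y$ have the same label, then \ref{colB} of Claim \ref{clm:colour} holds. By Lemma \ref{lem:rules}\ref{shift}, $\Gamma$ contains $2s+1$ consecutive shifts of that chord. Let $e$ be one that avoids $c_{2s}$ and $c_{2s+1}$ and whose ends have the label opposite to that of $x$.
\end{itemize}
In every case, each label is needed at most $\ceil{k/2}$ times.

Consider positions $1,\ldots,k$ and put $x$ first and $y$ last. If $e$ is defined, put its ends in two consecutive positions compatible with the labels, at the appropriate end if $e$ contains $x$ or $y$, and near the middle otherwise. This determines the label of each position. If $k=4s+2$ and $c_{2s+1}\in\{x,y\}$, put its neighbour $c_{2s}$ next to it. At most five vertices of $(B_0\cup B_1)\setminus(A_0\cup A_1)$ are still unplaced. Put them in positions with their labels, at distance at least three from each other and from all occupied positions.

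At most $14$ empty positions are now next to an occupied one. Each of them is next to exactly one placed vertex, and if this vertex has label $i$, then it has type $i$. At most four placed vertices lie in $A_0\cup A_1$, so we can fill these positions greedily with distinct unused neighbours from the respective sets $A_{1-i}$. Finally, fill the remaining positions of label $i$ with unused vertices of $A_i$. There are enough, because $|B_i|=\ceil{k/2}$, all of $B_i\setminus A_i$ has been used, and every used vertex of $B_i$ occupies a position of label $i$. As $A_0$ and $A_1$ are completely joined, the result is a $k$-path from $x$ to $y$ in $\Gamma$.
\end{proof}

This completes the proof of Theorem \ref{thm:connected}.

\end{document}
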